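\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}

\title{A Leonard Theorem for Difference Equations\\ of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leonard's theorem is extended to finite families of orthogonal polynomials that obey a regular difference equation with $2m+1$ terms, for every $m$ and on at least $4(2m+1)^3+1$ points. The grid is not prescribed and positivity is not assumed. The grid is shown to be one of Leonard's. The weight is found to be a $q$-Racah weight, or a limit of such weights, multiplied by an explicit polynomial labelled by two $m$-core partitions. Conversely, every weight of this form is shown to admit a difference equation. For five terms only four families occur. The complementary Bannai--Ito polynomials belong to the first. Two of the others require a condition on the parameters, under which the operator is a product of two Askey--Wilson operators.

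\medskip
\noindent\emph{Key words:} Leonard duality; bispectrality; Bannai--Ito polynomials; Krall polynomials

\noindent\emph{Mathematics Subject Classification:} 33C45; 33D45; 39A70
\end{abstract}

\section{Introduction}

Much of the theory of classical orthogonal polynomials (OPs) on finite sets rests on Leonard's theorem. Let $x_0,\dots,x_N$ be distinct complex numbers, and let $\cP_0,\dots,\cP_N$ be monic polynomials with $\deg\cP_n=n$ and
\begin{equation}\label{orth}
\langle\cP_n,\cP_k\rangle=\sum_{s=0}^N w_s\cP_n(x_s)\cP_k(x_s)=h_n\delta_{nk},\qquad w_s\ne0,\quad h_n\neq0 .
\end{equation}
Such polynomials always have a three-term recurrence relation. They are bispectral if they also obey a difference equation
\begin{equation}\label{eq}
\sum_{|t-s|\le m}Y_{st}\cP_n(x_t)=\lambda_n\cP_n(x_s),\qquad 0\le n,s\le N,
\end{equation}
whose matrix $Y$ does not depend on $n$. For $m=1$, the theorem says that the solutions are the $q$-Racah polynomials and their limits, among them the Bannai--Ito (BI) polynomials \cite{BI,Leonard,Ter}. See \cite{VZ} for a version on infinite grids.

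Solutions with $m>1$ have come from two sources. The first is the limit $q\to-1$. Five-term equations were found for the dual $-1$ Hahn polynomials in \cite{TVZ2}, and for the complementary Bannai--Ito (CBI) polynomials by Genest, Vinet and Zhedanov \cite{GVZ}; the underlying algebra was studied further in \cite{BGV}. The second source is the Darboux transformation. Higher order equations were constructed for extensions of the Askey--Wilson polynomials by Haine and Iliev \cite{HI,Iliev}, and for Christoffel transforms of the Hahn and dual Hahn weights by Dur\'an and de la Iglesia \cite{Duran,Duran2,DdI}. These works construct examples on a given grid. For differential equations, the classification in order four is due to Krall \cite{Krall}, and in every order to Castillo and Shapiro \cite{CS}. We know of no published classification for \eqref{eq} with $m\ge2$. A new difficulty there is that the grid is itself unknown.

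We shall say that \eqref{eq} is \emph{regular} if $Y_{st}\ne0$ whenever $|s-t|=m$, and if at least one row of $Y$ has $2m$ nonzero off-diagonal entries. For $m=1$ this is Leonard's irreducibility condition. The eigenvalues $\lambda_n$ are arbitrary.

In this paper, it is proved that a regular equation with $N\ge4(2m+1)^3$ forces the grid to be one of Leonard's and determines the weight (Theorem~\ref{T1}). Up to an affine change of $x$ and a constant factor, the generic answer is $x_s=aq^s+a^{-1}q^{-s}$ and
\begin{equation}\label{qR}
w_s=\frac{1-a^2q^{2s}}{1-a^2}\,\frac{(a^2,ab,ac,ad;q)_s}{(q,aq/b,aq/c,aq/d;q)_s}\Big(\frac q{abcd}\Big)^{s}\prod_{f\in F}(x_s-c_f)\prod_{f\in G}(x_s-d_f).
\end{equation}
Here $ab=q^{-N}$, $c_f=cq^f+c^{-1}q^{-f}$ and $d_f=dq^f+d^{-1}q^{-f}$, while $F$ and $G$ are the sets of first-column hook lengths of two $m$-core partitions. All other solutions are limits of \eqref{qR}, and they are described explicitly. Conversely, all these weights have difference equations, which in the generic case correspond exactly to the plane curves through a prescribed set of points (Theorem~\ref{T2}). For five terms, we obtain a discrete analogue of Krall's list (Theorem~\ref{T3}). It contains families whose order drops on a hypersurface of parameters, and which we have not found in the literature outside special cases such as the symmetric Hahn one \cite{DdI2}.

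The plan is as follows. Section~2 reviews Leonard's grids and introduces the weights. The grid is determined in Section~3 and the weight in Section~4. The converse is proved in Section~5. Section~6 treats five-term equations and locates the CBI polynomials among their solutions. We end with the questions that remain open.

\section{Leonard grids and classical weights}

In this section we fix the notation. The description of a grid by a conic goes back to Magnus \cite{Magnus}. We put $M=2m+1$ and assume $N\ge4m$.

\subsection{The grids}

A \emph{Leonard grid} is a sequence of distinct points with $x_{s-1}-\beta x_s+x_{s+1}=\gamma$. We extend it to all $s\in\mathbb Z$ by this recurrence. The points $P_s=(x_s,x_{s+1})$ lie on a conic
\[
\cC(x,y)=x^2-\beta xy+y^2-\gamma(x+y)-\varrho=0 .
\]
Every point $P=(\xi_0,\xi_1)$ of the conic generates a sequence $\xi_j(P)$, $j\in\mathbb Z$, by the same recurrence. With $\beta=q+q^{-1}$, and after an affine change of $x$, there are five types:
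\[
\begin{array}{c|ccccc}
&\mathrm I&\mathrm{II}&\mathrm{III}&\mathrm{IV}&\mathrm V\\ \hline
\xi_j&zq^j+z^{-1}q^{-j}&(z+j)^2&zq^{\pm j}&z\pm j&(-1)^j(z\pm j)\\
\text{non-movable }z&0,\infty&\infty&0,\infty&\infty&\infty
\end{array}
\]
We denote by $\Gamma$ the Riemann sphere of $z$ in types I and II, and the disjoint union of the two spheres labelled by $\pm$ in the other types. In types III and IV, the two lines of the conic meet at $z=0$ and $z=\infty$ respectively; we call this point the \emph{node}. In type V, the BI grid, they meet at $z=\infty$.

Three maps act on $\Gamma$:
\[
\xi_j(\tau P)=\xi_{j+1}(P),\qquad \xi_j(\iota P)=\xi_{-j}(P),\qquad \xi_j(\sigma P)=\xi_{1-j}(P).
\]
The involution $\sigma$ exchanges the spheres in types III and IV, and preserves each of them in type V. The points not listed in the table are called \emph{movable}. As the $x_s$ are distinct, $q^k\ne1$ for $1\le k\le N$ in types I and III. The $\tau$-orbit of a movable point therefore has more than $N$ elements.

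A polynomial of degree at most $k$ in the $\xi_j$ is regarded as a form of degree $k$ on the projective conic. If it does not vanish identically on a sphere, it has $2k$ zeros on $\Gamma$, those at infinity included. When there are two spheres, $k$ zeros lie on each.

\subsection{Band matrices}

Functions on the grid are identified with the space $\Pol_N$ of polynomials of degree at most $N$. A matrix is \emph{degree preserving} if it maps each $\Pol_n$ into itself. The product
\[
\Pi(\xi_0,y)=\prod_{|j|\le m}(y-\xi_j)
\]
is invariant under $\iota$, so it defines a polynomial $\Pi(x,y)$ of total degree $M$.

Let $Y$ be degree preserving with $Y_{st}=0$ for $|s-t|>m$, and write $y_k(x)=Yx^k$. The polynomial part $\varphi(x,y)$ of $\Pi(x,y)\sum_ky_k(x)y^{-k-1}$ has total degree at most $2m$, and
\begin{equation}\label{ker}
\frac{\varphi(x_s,y)}{\Pi(x_s,y)}=\sum_t\frac{Y_{st}}{y-x_t},\qquad 0\le s\le N .
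\end{equation}
We call $\varphi$ the \emph{kernel} of $Y$. By \eqref{ker}, $\varphi(x_s,y)$ is divisible by $\prod(y-x_t)$, the product being over $t\notin[0,N]$ with $|t-s|\le m$. Conversely, any $\varphi$ of degree at most $2m$ with this property defines a degree preserving band matrix, as is seen by expanding \eqref{ker} at $y=\infty$. The correspondence is bijective because $N\ge4m$. We set $\varphi_j=\varphi(\xi_0,\xi_j)$. For $1\le j\le m$, this form vanishes on the divisor
\[
B_j=\sum_{0\le s<j}(\iota P_s+P_{N-s}),
\]
which consists of $2j$ distinct points.

\subsection{The weights}

Put $\Omega(x)=\prod_{s=0}^N(x-x_s)$ and $V_s=w_s\Omega'(x_s)$. For the divided difference pairing
\[
[f_1,f_2]=\sum_sf_1(x_s)f_2(x_s)/\Omega'(x_s),
\]
the annihilator of $\Pol_n$ is $\Pol_{N-1-n}$. This pairing underlies the duality of finite OPs \cite{Borodin}. Let $V$ also denote the diagonal matrix with entries $V_s$. Then $Y^*=VYV^{-1}$ is the $[\,,]$-transpose of the $\langle\,,\rangle$-adjoint of $Y$. The $\cP_n$ are eigenvectors of $Y$ exactly when $Y$ and its adjoint preserve degree. Hence, on any grid,
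\begin{equation}\label{crit}
\eqref{eq}\text{ holds for some }\lambda_n\iff Y\text{ and }Y^*=VYV^{-1}\text{ are degree preserving.}
\end{equation}
We write $\cY_m$ for the space of matrices of bandwidth at most $m$ with the latter property.

Now choose a function $g$ on $\Gamma$ that does not vanish identically on any sphere. In types I--IV, it is a polynomial of degree at most one in $\xi_0,\xi_1$, with zeros $\bc$ and $\bd$. In type V, it is a polynomial in $z$ on each sphere, with either two zeros $\bc,\bd$ in total or a single zero $\bc$. Let $F$ and $G$ be finite sets of positive integers, each empty if the corresponding zero is absent or not movable. With $c_f=\xi_{-f}(\bc)$ and $d_f=\xi_{-f}(\bd)$, define
\begin{equation}\label{r}
p(x)=\prod_{f\in F}(x-c_f)\prod_{f\in G}(x-d_f),\qquad r=\frac{g}{g\circ\sigma}\cdot\frac{p(\xi_1)}{p(\xi_0)} .
\end{equation}
The weight is \emph{of type $(F,G)$} if the rational function $r$ satisfies
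\begin{equation}\label{pearson}
V_{s+1}/V_s=r(P_s),\qquad 0\le s<N .
\end{equation}
Weights of type $(\varnothing,\varnothing)$ are called \emph{classical}. In type I, the choice $g=z^{-1}(1-cz)(1-dz)$ gives \eqref{qR}, which for $F=G=\varnothing$ is the $q$-Racah weight \cite{KLS}.

A set $F$ is the set of first-column hook lengths of a partition of size $\|F\|=\sum_{f\in F}f-\binom{|F|}2$. This partition is an $m$-core precisely when \cite{JK}
\begin{equation}\label{core}
f\in F,\quad f\ge m\quad\Longrightarrow\quad f-m\in F .
\end{equation}

\section{Determination of the grid}

In this section and the next, \eqref{eq} is a regular equation on an arbitrary grid and $N\ge4M^3$. We add a scalar to $Y$ so that no diagonal entry vanishes. A row is \emph{full} if it has $M$ nonzero entries.

The polynomials $y_k=Yx^k$ have degree at most $k$, and $y_k(x_s)=\sum_tY_{st}x_t^k$. The Hankel determinant $H=\det(y_{i+j})_{0\le i,j<M}$ has degree at most $M(M-1)$. It is nonzero at $x_s$ exactly when row $s$ is full. Thus $H\ne0$, and at most $M(M-1)$ rows are not full. In particular there are $4M$ consecutive full rows.

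Let $\mathcal L$ be the $\mathbb C(x)$-linear functional with $\mathcal L(y^k)=y_k$. Let $\Lambda(x,y)$ be the monic polynomial of degree $M$ in $y$ for which $\mathcal L(y^i\Lambda)=0$ when $i<M$. For any $i$, the product $H\mathcal L(y^i\Lambda)$ is a Hankel minor of size $M+1$. It has degree at most $M^2+i$ and vanishes at every $x_s$. Therefore
\begin{equation}\label{hank}
\mathcal L(y^i\Lambda)=0,\qquad 0\le i\le N-M^2 .
\end{equation}
Take $k=M^2$ and $\ell=y-\alpha x-\alpha'$. By \eqref{hank}, the following determinant can be computed in $\mathbb C(x)[y]/(\Lambda)$:
\[
\det\big(\mathcal L(y^{i+j}\ell^k)\big)_{0\le i,j<M}=\pm H(x)\,\Lambda(x,\alpha x+\alpha')^k .
\]
The left side is a polynomial of degree at most $M(M-1)+Mk$, and $k>M(M-1)\ge\deg H$. So $\Lambda(x,\alpha x+\alpha')$ has no pole and has degree at most $M$. Since $\alpha$ and $\alpha'$ are arbitrary, $\Lambda$ is a polynomial of total degree $M$. Evaluating \eqref{hank} at $x_s$ for $i<M$ now gives
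\begin{equation}\label{edge}
Y_{st}\neq0\quad\Longrightarrow\quad\Lambda(x_s,x_t)=0 .
\end{equation}
For a full row, $\Lambda(x_s,y)=\prod_{|t-s|\le m}(y-x_t)$.

We next isolate the nearest neighbours. Suppose $m\ge2$, and let $\pi_k(x)$ be the $k$th power sum of the roots of $\Lambda(x,\cdot)$; it is a polynomial of degree at most $k$. If rows $s$ and $t$ are full and $|s-t|\le m$, the matrix
\[
\big(\pi_{i+j}(x)-\pi_{i+j}(y)\big)_{0\le i,j<2m}
\]
has rank $2|s-t|$ at $(x_s,x_t)$. A generic combination $\Phi(x,y)$ of its $3\times3$ minors thus vanishes at such a pair if and only if $|s-t|\le1$. Moreover $\deg\Phi<12m$.

Let $\Lambda_1$ be the product of the irreducible factors of $\Lambda$ that divide $\Phi$. As $\Lambda$ is squarefree, $\Lambda/\Lambda_1$ and $\Phi$ have fewer than $12mM$ common zeros. There are more than $12mM$ indices $s$ for which rows $s-1,s,s+1$ are full. For one of them, $\Lambda_1(x_s,\cdot)$ must vanish at $x_{s-1}$, $x_s$ and $x_{s+1}$. On the other hand, if rows $s-m,\dots,s+m$ are full, it can have no other root. Hence $\Lambda_1$ is a cubic and
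\[
\Lambda_1(x_s,y)=(y-x_{s-1})(y-x_s)(y-x_{s+1})
\]
for all $s$ of the latter kind. When $m=1$, the same holds with $\Lambda_1=\Lambda$.

The coefficient of $y^2$ in $\Lambda_1$ is affine in $x$. It follows that $x_{s-1}-\beta x_s+x_{s+1}=\gamma$ for $3M$ consecutive values of $s$. Let $x'_s$ be the solution of this recurrence on $\mathbb Z$ that agrees with $x_s$ there, and let $\Pi$ be its polynomial. Then $\Lambda(x_s,y)=\Pi(x_s,y)$ for more than $M$ values of $s$, so $\Lambda=\Pi$.

Suppose finally that $x_t=x_t'$ on an interval of at least $M$ indices ending at $s<N$. By regularity and \eqref{edge}, $x_{s+1}$ is a root of $\Pi(x_{s+1-m},\cdot)$. All the roots other than $x'_{s+1}$ are earlier grid points, so $x_{s+1}=x'_{s+1}$. The same argument applies at the left end.

\begin{proposition}\label{P1}
If the OPs \eqref{orth} obey a regular equation \eqref{eq} and $N\ge4(2m+1)^3$, then $x_0,\dots,x_N$ is a Leonard grid.
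\end{proposition}

\begin{proof}
The induction just described extends the recurrence to the whole grid.
\end{proof}

\section{Determination of the weight}

We now find the weight by counting the zeros of $\varphi_m$. It will turn out that there is exactly enough room for two parameters.

\subsection{The Pearson equation}

Let $\varphi$ and $\varphi^*$ be the kernels of $Y$ and $Y^*$. By \eqref{ker},
\begin{equation}\label{pp}
V_s\,\varphi(x_s,x_t)=V_t\,\varphi^*(x_s,x_t),\qquad 0\le s,t\le N,\quad|s-t|\le m .
\end{equation}
(Both sides vanish if $x_t$ is a multiple root of $\Pi(x_s,\cdot)$.) Two consecutive full rows show that no $\varphi_j$ or $\varphi_j^*$ vanishes identically on a sphere. We may therefore put $r_j=\varphi_j/\varphi^*_j$ and $r=r_1$; our aim is to show that this function has the form \eqref{r}.

From \eqref{pp} we get $\varphi_0=\varphi_0^*$ and $r_{i+j}=r_i\cdot(r_j\circ\tau^i)$ for $|i|,|j|,|i+j|\le m$. Indeed, with denominators cleared, the last identity has degree $6m$ and holds at $P_s$ and $\iota P_s$ for $m\le s\le N-m$. Consequently
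\begin{equation}\label{prod}
r_j=r\,(r\circ\tau)\cdots(r\circ\tau^{j-1}),\qquad r\circ\sigma=1/r ,
\end{equation}
and we use the product to define $r_j$ for all $j>0$.

We have $r_m(P_s)=V_{s+m}/V_s$ for $0\le s\le N-m$. To see this, apply \eqref{pp} to whichever of the rows $s$ and $s+m$ lies in $[m,N-m]$. In that row the roots of $\Pi$ are simple and the extreme entries are nonzero. Similarly, \eqref{pearson} holds along the consecutive full rows. It then propagates to all $0\le s<N$ through the identity $r\circ\tau^m=r\,(r_m\circ\tau)/r_m$.

Both kernels vanish on $B_j$. The effective divisors $A_j=\dv\varphi_j-B_j$ therefore satisfy
\begin{equation}\label{A}
A_j\ge(\dv r_j)^+,\qquad \deg A_j=4m-2j\qquad(1\le j\le m),
\end{equation}
where $(\cdot)^+$ denotes the positive part.

\subsection{Two local constraints}

The fact that $\varphi$ and $\varphi^*$ are polynomials produces further zeros.

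\begin{lemma}\label{fold}
Let $P$ be movable, $1\le j\le m$ and $-m\le i<j$. Suppose that $\xi_i(P)=\xi_j(P)$, and that $r_i(P)=-r_j(P)$ is finite and nonzero. Then $P$ belongs to $A_j$.
\end{lemma}

\begin{proof}
Put $\theta=r_i(P)$. At $P$ we have $\varphi_i=\varphi_j$ and $\varphi_i^*=\varphi_j^*$, while $\varphi_i=\theta\varphi^*_i$ and $\varphi_j=-\theta\varphi^*_j$. So all four values vanish, which suffices unless $P\in B_j$.

If $P\in B_j$, then $\xi_0(P)=x_s$ is a grid point, and $\eta=\xi_j(P)$ is a root of $\Pi(x_s,\cdot)$ of multiplicity exactly two. We claim that $\Psi=\varphi-\theta\varphi^*$ has $\partial_y\Psi(x_s,\eta)=0$. If $\xi_i(P)$ has an index outside $[0,N]$, both kernels are divisible by $(y-\eta)^2$ at $x=x_s$. If it has an index $t\in[0,N]$, then $\theta=V_t/V_s$ by \eqref{pearson}, and the claim follows by comparing residues in \eqref{ker}.

Thus $\Psi(\xi_0,\xi_i)$ and $\Psi(\xi_0,\xi_j)$ have the same derivative at $P$. The first equals $(r_i-\theta)\varphi_i^*$ and has a double zero. The second equals $(1-\theta/r_j)\varphi_j$, whose first factor is $2$ at $P$. So $\varphi_j$ has a double zero.
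\end{proof}

\begin{lemma}\label{inf}
Let $z_*$ be the node in types III and IV, and $\infty$ in types II and V. Then $r(z_*)$ is finite and nonzero, and the following hold.
\begin{enumerate}\itemsep0pt
\item In type II, if $r(\infty)=-1$, every $\varphi_j$ vanishes at $\infty$ to order at least $m$.
\item In type V, if $r$ has opposite values at the two points $\infty$, then $\varphi_m$ vanishes at each of them to order at least $m/2$.
\item In type IV if $r(z_*)\ne1$, and in type III if $r(z_*)\ne q^i$ for all $|i|<m$, the function $r_m$ is constant on each sphere.
\end{enumerate}
\end{lemma}

\begin{proof}
In types II and V the point $z_*$ is fixed by $\sigma$, so $r(z_*)=\pm1$. In types III and IV, each sphere carries $m$ points of $B_m$, so $\varphi_m$ and $\varphi_m^*$ vanish at the node to order at most $m$. Their values there agree, since they are those of $\varphi_0=\varphi_0^*$. The order of $r_m$ at the node is thus less than $m$ in absolute value. It is also $m$ times the order of $r$, which must then be zero.

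Work on one sphere. Let $J=\{-m,\dots,m\}$, keeping only the indices $j\equiv m\pmod 2$ in type V. Let $\nu$ be the least order at $z_*$ of the $\varphi_j$ and $\varphi_j^*$ with $j\in J$. Their coefficients of order $\nu$ are polynomials $u(j)$ and $u^*(j)$ of degree at most $\nu$, in the variable $q^j$ in type III and in $j$ otherwise. They are not both zero, and $u(j)=r_j(z_*)u^*(j)$ on $J$.

The numbers $r_j(z_*)$ form a geometric progression along $J$. Suppose $2\nu+2\le|J|$. By our hypotheses on its ratio, the two sides are then exponential polynomials with no common base and at most $2\nu+2$ terms in total. They cannot agree at $2\nu+2$ consecutive points. Hence $2\nu\ge|J|-1$, which gives the first two statements. In the third, $\nu\ge m$ accounts for all the zeros of $\varphi_m$ and $\varphi_m^*$ outside $B_m$.
\end{proof}

\subsection{Counting zeros}

Let $\Delta=\dv r$. Let $\Sigma$ consist of the movable zeros and poles of $r$, together with the movable fixed points of $\sigma$ at which $r=-1$. At a fixed point of $\sigma$ one has $\varphi_1=\varphi_0=\varphi_1^*$. So $\Sigma$ lies among the zeros of $\varphi_1\varphi_1^*$, and $|\Sigma|\le8m$.

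Link two points of $\Sigma$ if they differ by at most $m$ steps of $\tau$. Each connected class spans an interval of its orbit, which we call a \emph{block}. A block has at most $8m^2$ points, far fewer than the orbit, so the arguments below also apply when $q$ is a root of unity.

We view a point $P$ as an edge from the vertex $\xi_0(P)$ to the vertex $\xi_1(P)$. When discussing $r_m$ and $A_m$, we identify $P$ with the \emph{path} $P,\tau P,\dots,\tau^{m-1}P$. A path meets at most one block. Near a block $K$ we label the edges by consecutive numbers $e$ and the vertices by $u=e\pm\frac12$. Sums of $\Delta(e)$ will be restricted to $K$, and we put $n_K=\sum_e\Delta(e)$.

The paths meeting $K$ fall into $m$ \emph{classes}, according to their initial vertex modulo $m$. The paths of one class cover each edge of $K$ once, so the orders of $r_m$ along a class add up to $n_K$. By \eqref{A}, each class contains at least $\max(n_K,0)$ points of $A_m$. Note also that a divisor on $K$ is determined by its sums over the paths.

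The map $\sigma$ permutes the blocks, and $n_{\sigma K}=-n_K$. Call $K$ \emph{folded} if $\sigma K=K$. We then centre the labels so that $\sigma$ acts by $e\mapsto-e$, and the vertices $u$ and $-u$ carry the same value of $x$. The centre is either a vertex, or an edge $\omega$ fixed by $\sigma$. In the product \eqref{prod} taken from $-u$ to $u$, the factors at $e$ and $-e$ combine, by $r\circ\sigma=1/r$, to give $(-1)^{\Delta(e)}$. The value of this product is therefore
\begin{equation}\label{sign}
\epsilon(u)=r(\omega)\,(-1)^{\sum_{0<e<u}\Delta(e)},
\end{equation}
where $r(\omega)$ is omitted if the centre is a vertex. We call $K$ \emph{odd} if $\epsilon(u)=-1$ for $u$ beyond the block, and \emph{even} otherwise.

In an odd block, too, every class contains a point of $A_m$. This is clear if $r_m$ has a zero on the class. If it has none, it has no pole there either, because $n_K=0$. Then $\epsilon(u)=-1$ at every vertex $u\ge0$ of the class, and in particular $0$ is not such a vertex. The class thus has a \emph{central path} $P$, from $-u'$ to $u$ with $u,u'>0$. For $i=u'-u$ we have $\xi_i(P)=\xi_m(P)$ and $r_m(P)/r_i(P)=\epsilon(u)=-1$. By Lemma~\ref{fold}, $P\in A_m$.

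Let $k$ be the sum of the following contributions:
\begin{itemize}\itemsep0pt
\item $\max(n_K,0)$ for each block that is not folded;
\item $1$ for each odd block;
\item the order of each non-movable zero of $r$;
\item $1$ if the type is II and $r(\infty)=-1$.
\end{itemize}
Each unit of $k$ accounts for $m$ points of $A_m$; for the last two items this follows from \eqref{A} and Lemma~\ref{inf}. Since $\deg A_m=2m$, we obtain $k\le2$.

In the third case of Lemma~\ref{inf}, $r$ has no zeros or poles, so it is constant on each sphere. It then equals $g/g\circ\sigma$ for a line $g$ through the node, and the weight is classical. We set this case aside.

\emph{The value $k=0$ is impossible.} Suppose $k=0$. Then $v(u)=\sum_{e<u}\Delta(e)$ vanishes outside each block. Let $R(x)$ be the product of the factors $(x-\xi)^{v(u)}$, where $\xi$ is the value at the vertex $u$. Here we use one block from each pair $\{K,\sigma K\}$, and the vertices $u\ge0$ of each folded block. At a central vertex we use the exponent $v(0)/2$, which is an integer because the block is even. In type III we also include the factor $x^i$, where $r(z_*)=q^i$ on the sphere $+$.

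The functions $r$ and $R(\xi_1)/R(\xi_0)$ have the same divisor. They agree at the node in types III and IV. In the other types they agree at the movable fixed points of $\sigma$, by \eqref{sign}. So they are equal. Write $R=R_1/R_2$ in lowest terms. As $|v|\le4m$, we have
\[
\deg R_1+\deg R_2\le32m^3+m<N .
\]
By \eqref{pearson}, the order of $R(\xi_0)$ at $P_s$ does not depend on $s\in[0,N]$. It is therefore zero, and $V_s$ is proportional to $R(x_s)$. But then $\langle R_2,f\rangle$ is proportional to $[R_1,f]$, which vanishes whenever $\deg f\le\deg R_2$. This contradicts \eqref{orth}.

\emph{Parity of $k$.} In types III and IV, $r$ has as many zeros as poles on one sphere, and the other sphere is its mirror image. So $k$ is even. On a sphere preserved by $\sigma$, choose a coordinate $\zeta$ with $\sigma\zeta=-\zeta$. Then $r=\pm f(\zeta)/f(-\zeta)$ with $f(\zeta)$ and $f(-\zeta)$ coprime polynomials. It follows that the number of zeros of $r$, plus the number of fixed points of $\sigma$ where $r=-1$, is even. Comparing with \eqref{sign} block by block shows that $k$ is even in types I and II. In type V, it shows that the two values $r(\infty)$ have product $(-1)^k$.

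Thus either $k=2$, or the type is V and $k=1$. In the latter case, Lemma~\ref{inf} supplies $m$ further points of $A_m$. \emph{In both cases, the points we have found exhaust $A_m$.}

\subsection{The weight}

There is now no even block, and no unfolded block with $n_K=0$. Indeed, $r_m$ would have no zeros or poles on the paths meeting it, and the block would contain no point of $\Sigma$.

If $n_K>0$, each class contains exactly $n_K$ points of $A_m$, and $\dv r_m=A_m$ on these paths. If $K$ is odd, each class contains exactly one point of $A_m$. This point is the zero of $r_m$ on the class if there is one, and the central path otherwise. Reversing a path changes the sign of $\dv r_m$ and permutes the central paths. So on an odd block, $\dv r_m$ equals $A_m$ minus its reversal.

Select one point of $A_m$ in each class. If $n_K=2$, make two selections, consisting of the earlier and of the later points. Given a selection, put $\chi(u)=0$ at the vertices of each class up to and including the start of the selected path, and $\chi(u)=1$ afterwards. The divisor $e\mapsto\chi(e+\frac12)-\chi(e-\frac12)$ is supported in $K$ and has degree one. Its sums over the paths reproduce the selection.

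Let $\bc$ be the last edge in its support, and denote the divisor by $E_\bc$. Let $F$ be the set of $f>0$ such that $\chi=1$ at the vertex $f$ steps before the start of $\bc$. Since $\chi(u)\le\chi(u+m)$, the set $F$ satisfies \eqref{core}, and
\[
E_\bc=\bc+\sum_{f\in F}\big(\tau^{-f-1}\bc-\tau^{-f}\bc\big).
\]
For a unit of $k$ that comes from a non-movable point $\bc$, put $E_\bc=\bc$ and $F=\varnothing$. We thus obtain $E=E_\bc+E_\bd$, or $E=E_\bc$ if $k=1$. Comparing sums over paths gives $\Delta=E-\sigma E$. Moreover $r(\omega)=(-1)^{E(\omega)}$ at each movable fixed point $\omega$ of $\sigma$. This follows from \eqref{sign}, since $E$ has degree one on an odd block.

Take $g$ with zeros $\bc$ and $\bd$, and $p$ as in \eqref{r}. This is possible in types III and IV because $\bc$ and $\bd$ lie on different spheres and away from the node. The zeros of $\xi_1-c_f$ are $\tau^{-f-1}\bc$ and $\sigma\tau^{-f}\bc$. Hence the divisor of $g\,p(\xi_1)$ has the form $E+Q+\sigma Q$.

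The function in \eqref{r} therefore has the divisor $\Delta$ and the value $(-1)^{E(\omega)}$ at each $\omega$. This identifies it with $r$ in types I, II and V. In types III and IV, both functions equal $1$ at the node. For $r$ this is because the node is not in $A_m$, so that all the $\varphi_j$ and $\varphi_j^*$ have the same nonzero value there. We have arrived at the main result.

\begin{theorem}\label{T1}
Let the OPs \eqref{orth} obey a regular difference equation \eqref{eq} with $2m+1$ terms, and let $N\ge4(2m+1)^3$. Then the grid is a Leonard grid. The weight is of type $(F,G)$, as defined by \eqref{r} and \eqref{pearson}, where $F,G\subset\{1,\dots,8m^2\}$ both satisfy the $m$-core condition \eqref{core}.
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{P1}, and the form of $r$ has just been established. The bound on $F$ and $G$ holds because $E_\bc$ and $E_\bd$ are each supported in one block.
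\end{proof}

For $m=1$, condition \eqref{core} forces $F=G=\varnothing$, in agreement with Leonard's theorem.

\section{Existence of the difference equations}

In this section we start from a weight of type $(F,G)$, with $F$ and $G$ arbitrary, and construct its difference equations. Put $\mu=\|F\|+\|G\|$ and assume $N\ge7m+2\mu$.

Consider first the weight \eqref{qR}. Call it \emph{nonresonant} if $q$ is not a root of unity and none of $a^2$, $c^2$, $d^2$, $ac^{\pm1}$, $ad^{\pm1}$, $cd^{\pm1}$ is an integer power of $q$. Let $Z_m$ be the set of the following points of the plane:
\begin{itemize}\itemsep0pt
\item $(x_s,x_t)$, with $s\in[0,N]$, $t\notin[0,N]$ and $|s-t|\le m$;
\item $(c_f,c_{f'})$, with $f\in\mathbb Z_{\ge0}\setminus F$, $f'\in F\cup\mathbb Z_{<0}$ and $|f-f'|\le m$;
\item the analogous points for $d$ and $G$.
\end{itemize}
There are $m(m+1)$ points of the first kind. Among those of the second kind with $|f-f'|=j$, the ones with $f'<f$ outnumber the ones with $f'>f$ by $j$. The latter number at most $\|F\|$ over all $j$. Hence
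\[
|Z_m|\le2m(m+1)+2\mu .
\]
Define $r_j$ by \eqref{r} and \eqref{prod}, with $r_0=1$ and $r_{-j}=r_j\circ\iota$. For $j>0$ the zeros of $r_j$ are simple. The map $P\mapsto(\xi_0,\xi_j)$ sends them to the points of the last two kinds with $|f-f'|=j$.

Let $\varphi$ have degree at most $2m$ and vanish on $Z_m$. It is the kernel of a degree preserving matrix $Y$. The curve $\Pi=0$ consists of the diagonal and of the conics traced by $(\xi_0,\xi_j)$, $1\le j\le m$. On the $j$th component, $\varphi_j/r_j$ is a regular form of degree $2m$.

The components $i<j$ meet at the points where $\xi_j=\xi_{\pm i}$. There are four such points, or two if $i=0$, so the intersections are transversal. No three components meet. At these points $r_j=r_{\pm i}$, by the computation \eqref{sign}, since on the $\sigma$-invariant orbits $r$ has no zero or pole and $r(\omega)=1$.

The forms $\varphi_j/r_j$ thus glue to a form on the plane curve $\Pi=0$. As on any plane curve, this form is the restriction of a polynomial $\varphi^*$ of degree at most $2m$. That polynomial vanishes at the points of the first kind, and by \eqref{pearson} it is the kernel of $VYV^{-1}$. So $Y\in\cY_m$, and
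\begin{equation}\label{dim}
\dim\cY_m\ge(m+1)(2m+1)-|Z_m|\ge m+1-2\mu .
\end{equation}
Conversely, let $Y\in\cY_m$. By \eqref{pp}, $\varphi_j-r_j\varphi_j^*$ vanishes at $P_0,\dots,P_{N-j}$. Since $r_j$ has at most $2m+2\mu$ poles, this expression has at most $6m+2\mu$ zeros unless it is identically zero. It is therefore zero, and $\varphi$ vanishes on $Z_m$.

We now pass to the limit. The conditions \eqref{crit} form a linear system whose coefficients depend continuously on the $x_s$ and $V_s$. Hence $\dim\cY_m$ cannot decrease in a limit. It remains to check that every weight of type $(F,G)$ is a limit of nonresonant ones, up to affine changes of $x$.

First move $P_0$ slightly along $\Gamma$, so that no factor of \eqref{r} vanishes on the grid. In types I--IV, it then suffices to perturb the coefficients of $\cC$ and $g$ generically. In type V, a function $g$ with one zero is obtained from one with two zeros by letting $\bd\to\infty$. For two zeros, use on a grid of type I the coordinate $u=q^{1/2}z$, in which
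\[
\frac g{g\circ\sigma}=\frac{(u-u_\bc)(u-u_\bd)}{(1-u_\bc u)(1-u_\bd u)} .
\]
Put $q=-e^{\varepsilon}$, $u=\pm e^{\varepsilon y}$ and $u_\bc=\pm e^{\varepsilon y_\bc}$, and likewise for $\bd$, the signs being chosen independently. As $\varepsilon\to0$, the rescaled grid $x/\varepsilon$ tends to one of type V, whose two spheres correspond to the sign of $u$. On each sphere, the quotient tends to the product of $(y_\bc-y)/(y_\bc+y)$ over the zeros lying on that sphere. This is the required function.

\begin{theorem}\label{T2}
Let the OPs \eqref{orth} have a weight of type $(F,G)$ on a Leonard grid. Put $\mu=\|F\|+\|G\|$ and let $N\ge7m+2\mu$. Then their equations \eqref{eq} form a space of dimension at least $m+1-2\mu$. In particular, there is one with $Y$ not scalar as soon as $m\ge2\mu+1$. For a nonresonant weight \eqref{qR}, the equations correspond bijectively, through \eqref{ker}, to the polynomials of degree at most $2m$ that vanish on $Z_m$.
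\end{theorem}

\begin{proof}
The nonresonant case was treated above, and the limits carry \eqref{dim} to all other cases.
\end{proof}

The value $2\mu+1$ is not claimed to be optimal. For the Hahn weights, $m=\mu+1$ is obtained in \cite{DdI}.

\section{Five-term difference equations}

We now take $m=2$ and $N\ge500$, and make the classification explicit.

\subsection{The four families}

Suppose that \eqref{eq} is regular, and keep the notation of Section~4. By \eqref{core},
\[
F=\{1,3,\dots,2h-1\},\qquad G=\{1,3,\dots,2h'-1\}.
\]
The divisor $E_\bc$ takes the values $1,-1,\dots,1$ on $2h+1$ consecutive edges, and similarly for $E_\bd$.

We claim that no cancellation occurs in $\Delta=E-\sigma E$ outside the fixed points of $\sigma$. If $n_K=2$, the two functions $\chi$ are ordered pointwise, so they cannot jump in opposite directions at the same edge. In a folded block centred at a vertex, $E(e)$ and $E(-e)$ never have the same sign. In a block centred at an edge $\omega$, a cancellation would force the support of $E$ to contain $-1$, $0$ and $1$. Then $\Delta(1)=0$ and $r(\omega)=-1$, so Lemma~\ref{fold} would put the path with edges $0,1$ in $A_2$. But its multiplicity in $A_2$ is $E(0)+E(1)=0$. This proves the claim.

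By \eqref{A}, and by Lemma~\ref{fold} with $(i,j)=(0,1)$, the divisor $A_1$ therefore contains all the zeros of $g\,p(\xi_1)$. For $\bd=\infty$ in type II, we use Lemma~\ref{inf} instead. Since $\deg A_1=6$, it follows that $h+h'\le2$.

In two cases we even have $h\le1$ and $h'=0$. In type II with $\bd=\infty$, Lemma~\ref{inf} gives a double zero of $\varphi_1$ at $\infty$. In type V with $k=1$, $\varphi_1$ vanishes at both points $\infty$. Otherwise $r$ would take the same value at both, because the coefficients of $z^4$ in $\varphi_1$ and in $\varphi_1^*$ do not depend on the sphere.

Up to exchanging $\bc$ and $\bd$, the type is thus one of
\begin{equation}\label{four}
(\varnothing,\varnothing),\qquad(\{1\},\varnothing),\qquad(\{1\},\{1\}),\qquad(\{1,3\},\varnothing).
\end{equation}

\subsection{Factorization of the operator}

For the types \eqref{four}, put
\[
\hat p(x)=\prod_{f\in F}(x-c_{f-1})\prod_{f\in G}(x-d_{f-1}),\qquad\tilde\bc=\tau^{-2h}\bc,\qquad\tilde\bd=\tau^{-2h'}\bd .
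\]
Assume that $p\hat p$ has no zero on the grid. A comparison of divisors shows that $V/p$ and $\hat pV$ are classical, with zeros $\bc,\bd$ and $\tilde\bc,\tilde\bd$ respectively. Let $\psi$ and $\tilde\psi$ be quadratic polynomials whose zeros on $\Gamma$ are $B_1+\bc+\bd$ and $B_1+\tilde\bc+\tilde\bd$, normalized so that
\begin{equation}\label{int}
\psi(x,y)p(y)\equiv\hat p(x)\tilde\psi(x,y)\pmod{\cC}.
\end{equation}
In type V, their existence requires these zeros to be evenly divided between the spheres.

Let $Y_1$ and $Y_2$ be the tridiagonal matrices with kernels $\psi$ and $\tilde\psi$. They are Askey--Wilson operators or limits of them. By Section~5, they and their conjugates
\[
Y_1^*=(V/p)Y_1(V/p)^{-1},\qquad Y_2^*=(\hat pV)Y_2(\hat pV)^{-1}
\]
preserve degree, first in the nonresonant case and then by passing to the limit. Adding a multiple of $\cC$ to $\psi$ or $\tilde\psi$ adds a scalar to $Y_1$ or $Y_2$.

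By \eqref{int}, the matrix $Y_1p-\hat pY_2$ is diagonal. It acts as multiplication by the polynomial
\[
\frac{\psi(x,x)p(x)-\hat p(x)\tilde\psi(x,x)}{\cC(x,x)},
\]
of degree at most $\deg p$. If $\deg p=1$, this is a combination of $p$ and $\hat p$, and it can be removed by adding scalars to $Y_1$ and $Y_2$. If $\deg p=2$, it can be removed provided that, for some $\kappa\ne0$,
\begin{equation}\label{close}
\psi(x,x)-\kappa\hat p(x)\quad\text{and}\quad\tilde\psi(x,x)-\kappa p(x)\quad\text{are constant multiples of }\cC(x,x).
\end{equation}
In both cases we may then write $Z=Y_1p=\hat pY_2$, and $VZV^{-1}=pY_1^*=Y_2^*\hat p$. Consequently
\begin{equation}\label{fact}
Y=Y_1Y_2=Z(p\hat p)^{-1}Z\qquad\text{satisfies}\qquad VYV^{-1}=Y_2^*Y_1^* .
\end{equation}
By \eqref{crit}, $Y$ gives a five-term equation. Its $n$th eigenvalue is the product of the $n$th eigenvalues of $Y_1$ and $Y_2$. A composition of two second order operators was used for Krall's differential equation by Koornwinder \cite{Koo}.

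Conversely, consider a regular equation with $h+h'=2$. The zeros found above exhaust $A_1$, and $A_2=\bc+\bd+\tau^{-1}(\tilde\bc+\tilde\bd)$. So $\psi$ and $\tilde\psi$ exist, and after rescaling $Y$,
\begin{equation}\label{ph}
\varphi_2=\psi(\xi_0,\xi_1)\tilde\psi(\xi_1,\xi_2),\qquad\varphi_1=\kappa\,\psi(\xi_0,\xi_1)p(\xi_1),\qquad\kappa\neq0 .
\end{equation}
The constants are the same on both spheres, because these forms do not vanish where the two lines meet. Since $\varphi$ is a polynomial, $\varphi_2\equiv\varphi_1$ modulo $\xi_2-\xi_1$, and $\varphi_2\equiv\varphi_1\circ\tau$ modulo $\xi_1-\xi_0$. In the homogeneous coordinate ring of the conic, these congruences read
\begin{align*}
\psi(\xi_0,\xi_1)\big[\tilde\psi(\xi_1,\xi_1)-\kappa p(\xi_1)\big]&\equiv0\pmod{\xi_2-\xi_1},\\
\tilde\psi(\xi_1,\xi_2)\big[\psi(\xi_1,\xi_1)-\kappa\hat p(\xi_1)\big]&\equiv0\pmod{\xi_1-\xi_0}.
\end{align*}
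Suppose that
\begin{equation}\label{gen}
\psi(\tau^{-1}\omega)\,\tilde\psi(\tau\omega)\ne0\qquad\text{at each movable fixed point $\omega$ of $\sigma$}.
\end{equation}
This condition is empty in types III and IV. The forms $\psi$ and $\tilde\psi$ do not vanish at the node, nor at $\infty$ in type II. So the first factor in each congruence is nonzero at the points where the corresponding line meets the conic, and can be cancelled. This yields \eqref{close}.

Finally, normalize $\psi(x,x)=\kappa\hat p$ and $\tilde\psi(x,x)=\kappa p$. Using
\[
\xi_2-\xi_{-1}=(\beta+1)(\xi_1-\xi_0),\qquad\xi_2-\xi_{-2}=\beta(\xi_1-\xi_{-1}),
\]
one reads from \eqref{ker} that the kernel of $Y_1Y_2$ has the restrictions \eqref{ph}, multiplied by $\beta(\beta+1)\neq0$. A quartic that vanishes on both conics is the kernel of a scalar. Hence $Y_1Y_2-\beta(\beta+1)Y$ is scalar.

\begin{theorem}\label{T3}
Let $N\ge500$.
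\begin{enumerate}\itemsep0pt
\item OPs that obey a regular five-term equation have a weight of one of the four types \eqref{four}.
\item For the first two types, a non-scalar equation with at most five terms always exists.
\item For the last two types, assume \eqref{gen} and that $p\hat p$ has no zero on the grid. A regular five-term equation implies \eqref{close}, and its matrix is $Y_1Y_2$ up to an affine transformation. Conversely, if \eqref{close} holds, then $Y_1Y_2$ gives a five-term equation.
\end{enumerate}
\end{theorem}

\begin{proof}
Only the second statement remains to be proved. For classical weights it follows from Theorem~\ref{T2}. For type $(\{1\},\varnothing)$, formula \eqref{fact} gives $\dim\cY_2\ge2$ in the nonresonant case, and this persists in the limits of Section~5.
\end{proof}

\subsection{The $q$-Racah, Hahn and CBI cases}

For a nonresonant weight \eqref{qR}, one has $\psi=z^{-2}(1-az)(1-bz)(1-cz)(1-dz)$. Condition \eqref{close} says that $\psi/\hat p$ has the same value at the two points $z=\pm q^{-1/2}$. For type $(\{1\},\{1\})$ it becomes
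\begin{equation}\label{two}
(a+b)(1+qcd)=(c+d)(q+ab).
\end{equation}
For type $(\{1,3\},\varnothing)$, let $e_1,e_2,e_3$ be the elementary symmetric functions of $a,b,d$, and put $[3]=1+q+q^2$. The condition is then
\[
(qe_1+e_3)\big(1+q^2[3]c^2\big)=qc\,(q+e_2)\big([3]+q^4c^2\big).
\]
The family \eqref{two} contains positive weights on grids with no symmetry. Take $0<q<1$, $0<a<qd$ and $ad<1$, and solve \eqref{two} for $c$:
\[
c=\frac{b(1-ad)-(qd-a)}{q(1-ad)-b(qd-a)},\qquad b=q^{-N}/a .
\]
For large $N$ this is negative. Then $r(P_s)<0$ for $0\le s<N$, while $\Omega'(x_s)$ alternates in sign, so the $w_s$ all have the same sign.

For the Hahn weight with parameters $\alpha_1,\alpha_2$, one has $\psi(x,x+1)=(x+\alpha_1+1)(x-N)$ and $\psi(x,x-1)=x(x-\alpha_2-N-1)$. The two types correspond to the factors
\[
(x+\alpha_1+2)(x-\alpha_2-N-2)\qquad\text{and}\qquad(x+\alpha_1+2)(x+\alpha_1+4).
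\]
For the first, \eqref{close} reduces to $\alpha_1=\alpha_2$, the symmetric situation of \cite{DdI2}. For the second, it reduces to $3\alpha_1+\alpha_2+2N+8=0$.

In type V, the BI weights \cite{TVZ1} are the classical weights for which $B_1+\bc+\bd$ has two points on each sphere. Multiplication by $x-c_0$ replaces $\bc$ with $\tau^{-1}\bc$, which lies on the other sphere. This is the Christoffel transformation that defines the CBI polynomials, so their weights are the classical ones with a division into three points and one. Theorem~\ref{T2} with $\mu=0$ gives $\dim\cY_1\ge2$ and $\dim\cY_2\ge3$. These two inequalities account for the hidden symmetry and for the one-parameter family of five-term equations found in \cite{GVZ}.

\section{Conclusion}

We have shown that regular difference equations of any order, on sufficiently many points, lead to no grids beyond Leonard's. The only new weights are the $q\to-1$ limits of CBI kind and the polynomial modifications labelled by pairs of cores. Each of these has a difference equation, and for five terms the families and their operators have been made explicit.

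Some cases are not covered. The bound on $N$ is surely not optimal, and small $N$ may allow sporadic solutions. Regularity excludes the weights with gaps in their support that appear in \cite{Duran,DdI}. For the special parameters at which \eqref{gen} fails, the operator must still be given by \eqref{ph}, but we have not listed the admissible values of $\kappa$. Lastly, for $m\ge3$, Theorem~\ref{T2} expresses the existence of an equation as a rank condition on $Z_m$. It would be interesting to know whether its solutions also come from products of Askey--Wilson operators.

\end{document}
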